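\documentclass{amsart}

\usepackage{amsfonts,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}{Fact}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pP}{\mathbb{P}}

\title[Non-decreasing thematic factorizations]{A short proof of the existence of non-decreasing thematic factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A.A. Condori proved that a badly approximable matrix function with two leading unimodular thematic entries can be refactored so that its first thematic index is $1$. He deduced that every admissible very badly approximable matrix function has a monotone non-decreasing thematic factorization. We give a short proof of both results. The first thematic index counts the maximizing vectors of the Hankel operator that are pointwise parallel to a chosen one, and an elementary argument with orders of zeros produces a vector for which this count is $1$.
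\end{abstract}

\maketitle

\section{Introduction}

A continuous function on the unit circle $\T$ has exactly one nearest point in $H^\infty$ \cite{Kh}. A non-zero continuous function is the error of such an approximation precisely when its modulus is constant and its winding number is negative \cite{Po}. Peller and Young \cite{PY1} found a matrix counterpart of this description, in which the error is diagonalized and each non-zero diagonal entry carries a positive integer, its thematic index. This note concerns the freedom one has in choosing these integers. We first fix the terminology.

\subsection{Best and superoptimal approximation}

We write $\M_{m,n}$ for the $m\times n$ matrices with the operator norm, and $\pP_+$, $\pP_-$ for the orthogonal projections of $L^2$ onto $H^2$ and $H^2_-=\bar z\overline{H^2}$. The Toeplitz and Hankel operators with symbol $G\in L^\infty(\M_{m,n})$ act on $H^2(\C^n)$ by
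\[ T_Gf=\pP_+Gf,\qquad H_Gf=\pP_-Gf. \]
By Nehari's theorem, $\|H_G\|$ is the distance from $G$ to $H^\infty(\M_{m,n})$. One calls $G$ \emph{badly approximable} if $\|H_G\|=\|G\|_\infty$.

Let $s_0\ge s_1\ge\cdots$ denote the singular values of a matrix. A \emph{superoptimal approximation} of $G$ is a function $Q\in H^\infty(\M_{m,n})$ that lexicographically minimizes the sequence
\[ \esssup_{\zeta\in\T}s_j\big(G(\zeta)-Q(\zeta)\big),\qquad j\ge0. \]
The terms $t_j(G)$ of the minimal sequence are the \emph{superoptimal singular values} of $G$. The function $G$ is \emph{very badly approximable} if $Q=0$ is superoptimal. It is \emph{admissible} if the essential norm $\|H_G\|_{\rm e}$ is smaller than every non-zero $t_j(G)$.

\subsection{Thematic matrix functions and factorizations}

A bounded analytic matrix function $\Theta$ is \emph{inner} if $\Theta^*\Theta=I$ a.e.\ on $\T$, and \emph{co-outer} if multiplication by $\Theta^t$ has dense range in $H^2$. For a column, the latter means that the entries have no non-constant common inner divisor. A square matrix function is \emph{thematic} if it is unitary-valued and equals $(\,v\;\bar\Theta\,)$, where the column $v$ and the matrix function $\Theta$ are inner and co-outer. In size $1\times1$, this means a unimodular constant. Below, $\diag$ denotes a block diagonal matrix whose last block may be rectangular or empty.

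\begin{definition}
A \emph{partial thematic factorization of order $r$} is a representation
\[ G=W_0^*\cdots W_{r-1}^*\,\diag(t_0u_0,\dots,t_{r-1}u_{r-1},\Psi)\,V_{r-1}^*\cdots V_0^* \]
with the following properties:
\begin{itemize}
\item $t_0\ge\dots\ge t_{r-1}>0$, $\|\Psi\|_\infty\le t_{r-1}$ and $\|H_\Psi\|<t_{r-1}$;
\item $V_j=\diag(I_j,\breve V_j)$ and $W_j=\diag(I_j,\breve W_j)$, with $\breve V_j$ and $\breve W_j^t$ thematic;
\item $u_j$ is unimodular and $T_{u_j}$ is Fredholm of index $k_j>0$.
\end{itemize}
The $k_j$ are its \emph{thematic indices}. It is a \emph{thematic factorization} if $\Psi=0$. It is \emph{monotone non-decreasing} if $k_j\le k_{j+1}$ whenever $t_j=t_{j+1}$.
\end{definition}

Admissible very badly approximable functions have thematic factorizations \cite{PY1,PT}. The indices depend on the factorization, but the sum of those belonging to one superoptimal singular value does not \cite{PY2,PT}. Alexeev and Peller \cite{AP} showed that the indices can be made non-increasing and are then unique. Condori \cite{Co} showed that they can also be made non-decreasing.

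\subsection{What is proved here?}

We reprove the main theorem of \cite{Co}, which makes the first index equal to $1$, and the resulting existence theorem for non-decreasing factorizations. These are Theorems 3.3 and 4.2 there (we always refer to the arXiv version), and Theorems \ref{main} and \ref{sequence} here. The further results of \cite{Co} on rearranging indices are not treated.

The proof in \cite{Co} represents the diagonal entries as $\bar z^k\bar h/h$ by means of the Devinatz--Widom theorem and lifts a particular maximizing vector. It then checks that the lifted vector and its partner are co-outer. Finally, it computes the new index from an invertibility criterion for $T_{\bar h/h}$, obtained with an argument of Hayashi. We need neither the representation, nor the co-outerness checks, nor the criterion. We identify the kernel of the new Toeplitz operator with a space of parallel maximizing vectors, and make that space one-dimensional by Lemma \ref{key}.

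Section \ref{secParallel} contains this lemma. Section \ref{secBad} applies it first when $\|H_G\|_{\rm e}<1$. This case takes a few lines and is all that Section \ref{secSeq} requires. We then prove the main theorem under its stated hypotheses. These do not imply $\|H_G\|_{\rm e}<1$, although the proof in \cite{Co} uses that inequality.

Several ingredients are borrowed. Lemma \ref{standard} is standard material going back to \cite{PY1,PY2}, and we include its proof. Identity \eqref{triangular} is a matrix form of the Peller--Young lifting of maximizing vectors; see \cite{PY2}, \cite[Lemma 4.4]{AP} and \cite[Lemma 3.2]{Co}. The choice made in Lemma \ref{key} abstracts Condori's choice of a vector with one component vanishing to high order at the origin and the other not vanishing there. The lemma is also akin to Serre's observation that a globally generated bundle of rank at least two on a curve has a nowhere vanishing section (see \cite{At}), which we do not use.

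\section{Parallel analytic functions}\label{secParallel}

For analytic functions $f,g:\D\to\C^n$ on the unit disk, put
\[ f\wedge g=(f_ig_j-f_jg_i)_{i<j}, \]
and call $f$ and $g$ \emph{parallel} if $f\wedge g\equiv0$. Two functions in $H^2(\C^n)$ are parallel exactly when their boundary values are linearly dependent a.e.\ on $\T$.

\begin{lem}\label{key}
Let $\cN$ be a finite-dimensional space of analytic functions $\D\to\C^n$ that contains two non-parallel functions. Then there is a non-zero $f\in\cN$ such that the only elements of $\cN$ parallel to $f$ are its constant multiples.
\end{lem}

\begin{proof}
Fix $g\in\cN$ that is not parallel to all of $\cN$, and $\lambda\in\D$ with $g(\lambda)\ne0$. Since $\dim\cN<\infty$, we can choose $f\in\cN$ so that $f\wedge g\not\equiv0$ and $f\wedge g$ vanishes at $\lambda$ to the highest possible order. Adding $g$ to $f$ does not change $f\wedge g$, so we may assume $f(\lambda)\neq0$.

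If $f_1\in\cN$ is parallel to $f$, then $f_1=\rho f$ near $\lambda$ for an analytic scalar function $\rho$. Hence
\[ \big(f_1-\rho(\lambda)f\big)\wedge g=\big(\rho-\rho(\lambda)\big)\,f\wedge g \]
vanishes at $\lambda$ to a higher order than $f\wedge g$. By the choice of $f$, it vanishes identically. So $\rho$ is constant.
\end{proof}

Besides this lemma, the next section uses three classical results. For the first two see \cite[Ch.~14, \S1]{Pe}. The third is Coburn's lemma \cite[Ch.~7]{Do}.

\begin{fact}\label{completion}
Every inner co-outer column is the first column of a thematic matrix function.
\end{fact}

\begin{fact}\label{coouter}
If $v\in H^\infty(\C^n)$ is co-outer, $a\in L^2$ and $av\in H^2(\C^n)$, then $a\in H^2$.
\end{fact}

\begin{fact}\label{coburn}
If $u\in L^\infty$ is not the zero function and $\ker T_u\neq\{0\}$, then $T_u$ has dense range.
\end{fact}

\section{Badly approximable matrix functions}\label{secBad}

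Throughout this section $m,n\ge2$. For $G\in L^\infty(\M_{m,n})$ with $\|G\|_\infty\le1$, let
\[ \cM_G=\{f\in H^2(\C^n):\|H_Gf\|_2=\|f\|_2\}=\ker(I-H_G^*H_G). \]
Since $\|H_Gf\|_2\le\|Gf\|_2\le\|f\|_2$, a function $f\in H^2(\C^n)$ lies in $\cM_G$ if and only if $Gf\in H^2_-(\C^m)$ and $\|Gf\|=\|f\|$ a.e.\ on $\T$. If $\cM_G\ne\{0\}$, then $G$ is badly approximable of norm $1$.

We are interested in factorizations
\begin{equation}\label{step}
G=W^*\diag(u,\Delta)V^*,\qquad V=(\,v\;\bar\Theta\,),\quad W^t=(\,w\;\bar\Xi\,),
\end{equation}
in which $V$ and $W^t$ are thematic and $u$ is a unimodular scalar function. Note that \eqref{step} implies $Gv=u\bar w$.

Every non-zero $H^2$ column is a scalar $H^2$ function times an inner co-outer column. To see this, divide it by the outer function whose modulus is its pointwise norm, and by the greatest common inner divisor of its entries.

\begin{lem}\label{standard}
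Let $\|G\|_\infty\le1$.
\begin{enumerate}
\item Let $0\ne f\in\cM_G$. Write $f=\varphi v$ and $\bar z\overline{Gf}=\psi w$, with $\varphi,\psi\in H^2$ and $v,w$ inner and co-outer. Then $G$ has a factorization \eqref{step} with these $v,w$ and with $u=\bar z\bar\psi/\varphi$. Moreover, $\varphi\in\ker T_u$.
\item In any factorization \eqref{step}, the elements of $\cM_G$ parallel to $v$ are exactly the functions $av$ with $a\in\ker T_u$.
\item In any factorization \eqref{step}, if some $g\in\cM_G$ is not parallel to $v$, then $\Delta$ is badly approximable of norm $1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $|\varphi|=|\psi|$ a.e., so $u$ is unimodular. Also $Gv=u\bar w$ and $u\varphi=\bar z\bar\psi\in H^2_-$. Choose $V$ and $W^t$ by Fact \ref{completion}. The contraction $WGV$ has the unimodular corner entry $w^tGv=u$, so the rest of its first row and column is zero.

(2) An $H^2$ column parallel to $v$ is $av$ for some $a\in L^2$, and $G(av)=ua\bar w$ has the same pointwise norm as $av$. By Fact \ref{coouter}, $av\in H^2(\C^n)$ if and only if $a\in H^2$, and $ua\bar w\in H^2_-(\C^m)$ if and only if $ua\in H^2_-$.

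(3) The function $\xi=\Theta^tg\in H^2(\C^{n-1})$ is non-zero, since otherwise $g=(v^*g)v$. From \eqref{step} we get $\|\Delta\|_\infty\le1$, $\Delta\xi=\Xi^*Gg\in H^2_-(\C^{m-1})$, and
\[ \|\Delta\xi\|^2=\|Gg\|^2-|v^*g|^2=\|g\|^2-|v^*g|^2=\|\xi\|^2\quad\text{a.e.} \]
Thus $\xi\in\cM_\Delta$.
\end{proof}

\begin{thm}\label{admissible}
Suppose that $\|G\|_\infty\le1$, $\|H_G\|_{\rm e}<1$, and $\cM_G$ contains two non-parallel functions. Then $G$ has a factorization \eqref{step} in which $T_u$ is Fredholm of index $1$ and $\Delta$ is badly approximable of norm $1$.
\end{thm}

\begin{proof}
The space $\cM_G$ is finite-dimensional because $\|H_G\|_{\rm e}<1$. Choose $f\in\cM_G$ by Lemma \ref{key} and factor $G$ by Lemma \ref{standard}(1). Parts (2) and (3) of that lemma show that $\dim\ker T_u=1$ and that $\Delta$ is as required.

Since $H_ua=\pP_-\big(w^tH_G(av)\big)$ for $a\in H^2$, we have $\|H_u\|_{\rm e}<1$. So $T_u^*T_u=I-H_u^*H_u$ is Fredholm, and $T_u$ has closed range. By Fact \ref{coburn}, $T_u$ is onto.
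\end{proof}

We now come to the main theorem of \cite{Co}. Here $\cM_G$ may be infinite-dimensional, so we apply Lemma \ref{key} to a subspace of it.

\begin{thm}\label{main}
Let $G\in L^\infty(\M_{m,n})$ be given by
\[ G=W_0^*\diag(u_0,\Psi_0)V_0^*,\qquad \Psi_0=W_1^*\diag(u_1,\Psi_1)V_1^*, \]
where $\|\Psi_1\|_\infty\le1$ and, for $j=0,1$, the functions $V_j$ and $W_j^t$ are thematic, $u_j$ is unimodular, and $T_{u_j}$ is Fredholm of positive index. Write $V_0=(\,v_0\;\bar\Theta_0\,)$ and $W_0^t=(\,w_0\;\bar\Xi_0\,)$, and assume that $\Theta_0$ and $\Xi_0$ are left-invertible in $H^\infty$. Then $G$ has a factorization \eqref{step} in which $T_u$ is Fredholm of index $1$ and $\Delta$ is badly approximable of norm $1$.
\end{thm}

\begin{proof}
\emph{A triangular symbol.} Clearly $\|G\|_\infty=1$. Let $v_1,w_1$ be the first columns of $V_1,W_1^t$, so that $\Psi_0v_1=u_1\bar w_1$. Take $A,B\in H^\infty$ with $A\Theta_0=I$ and $B\Xi_0=I$, and form the two-column $H^\infty$ functions
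\[ F=(\,v_0\;\;A^tv_1\,),\qquad E=(\,w_0\;\;B^tw_1\,). \]
With $\alpha=v_0^*A^tv_1$ and $\beta=w_0^tB^*\bar w_1$, we have
\[ V_0^*F=\begin{pmatrix}1&\alpha\\0&v_1\end{pmatrix},\qquad
W_0GF=\begin{pmatrix}u_0&u_0\alpha\\0&u_1\bar w_1\end{pmatrix},\qquad
W_0\bar E=\begin{pmatrix}1&\beta\\0&\bar w_1\end{pmatrix}. \]
The first two formulas show that, a.e.\ on $\T$, $F$ is injective and $G$ is isometric on the range of $F$. The last two give
\begin{equation}\label{triangular}
GF=\bar ES,\qquad\text{where }S=\begin{pmatrix}u_0&u_0\alpha-u_1\beta\\0&u_1\end{pmatrix}.
\end{equation}
Consequently, $\cN=F\ker T_S$ is a subspace of $\cM_G$.

The operator $T_S$ is triangular with Fredholm diagonal entries, so it is Fredholm and $\dim\cN<\infty$. Both $T_{u_j}$ have non-zero kernels, and $T_{u_0}$ is onto by Fact \ref{coburn}. Hence $\ker T_S$ contains a non-zero function with second coordinate zero, and a function with non-zero second coordinate. Their images in $\cN$ are not parallel.

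Choose $f=Fx\in\cN$, with $x\in\ker T_S$, by Lemma \ref{key}. Factor $G$ by Lemma \ref{standard}(1), keeping its notation. By Lemma \ref{standard}(3), $\Delta$ is as required.

\emph{The index.} Put $p=x/\varphi$ and $q=\bar z\overline{Sx}/\psi$. By \eqref{triangular},
\[ Fp=v,\qquad Eq=w,\qquad Sp=u\bar q. \]
The coordinates $p_1,p_2$ of $p$ lie in $H^\infty$. Indeed, $p_2v_1=\Theta_0^tv$ is bounded and analytic, hence so is $p_2$ by Fact \ref{coouter}. The same argument then applies to $p_1v_0=v-p_2A^tv_1$. Likewise $q\in H^\infty(\C^2)$. Therefore
\begin{equation}\label{intertwine}
T_ST_p=T_{\bar q}T_u.
\end{equation}

Since $Fp=v$, we have $\|p\|\ge1/\|F\|_\infty$ a.e., so $T_p$ is left-invertible. As $T_S$ is Fredholm, \eqref{intertwine} shows that $T_u$ is left-invertible modulo compact operators. In particular, it has closed range.

If $a\in\ker T_u$, then $ap\in\ker T_S$ by \eqref{intertwine}. Thus $av=F(ap)$ is an element of $\cN$ parallel to $f=\varphi v$, and $a\in\C\varphi$ by the choice of $f$. So $\ker T_u=\C\varphi$, and $T_u$ is onto by Fact \ref{coburn}.
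\end{proof}

\begin{cor}\label{indexk}
In Theorem \ref{main}, the index $1$ may be replaced by any integer $k$ with $1\le k\le\min\{\ind T_{u_0},\ind T_{u_1}\}$.
\end{cor}

\begin{proof}
Apply the theorem to $z^{k-1}G$ and multiply the result by $\bar z^{k-1}$. The new lower block is badly approximable because $\|H_{\bar z^{k-1}\Delta}\|\ge\|H_\Delta\|$.
\end{proof}

\section{Sequences of thematic indices}\label{secSeq}

To iterate, we use the same background results as \cite{Co}. They come from \cite{PY1,PY2,PT} and are presented in \cite[Ch.~14]{Pe}. See in particular \cite[Theorem 14.7.4]{Pe} for the dimension formula and \cite[Theorem 6.3]{PT} for the essential norm.

\begin{fact}\label{background}
Let $G$ be badly approximable with $\|H_G\|_{\rm e}<\|G\|_\infty=1$, and let $r$ be the number of its superoptimal singular values equal to $1$.
\begin{enumerate}
\item $G$ has a partial thematic factorization of order $r$. In any such factorization $t_0=\dots=t_{r-1}=1$ and $k_0+\dots+k_{r-1}=\dim\cM_G$.
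\item If \eqref{step} holds with $T_u$ Fredholm of positive index, then $\|H_\Delta\|_{\rm e}\le\|H_G\|_{\rm e}$ and $t_j(\Delta)=t_{j+1}(G)$ for $j\ge0$. If $G$ is very badly approximable, so is $\Delta$.
\end{enumerate}
\end{fact}

\begin{thm}\label{sequence}
Let $G\in L^\infty(\M_{m,n})$ be badly approximable, and suppose that
\[ \|H_G\|_{\rm e}<t_0(G)=\dots=t_{r-1}(G),\qquad t_r(G)<t_{r-1}(G). \]
Let $\nu$ be the sum of the thematic indices belonging to $t_0(G)$. Then $G$ has a partial thematic factorization of order $r$ with indices
\[ (\underbrace{1,\dots,1}_{r-1},\,\nu-r+1). \]
This factorization is monotone non-decreasing.
\end{thm}

\begin{proof}
Normalize $t_0(G)=1$, so that $\nu=\dim\cM_G$. We use induction on $r$. The case $r=1$ is Fact \ref{background}(1).

Let $r\ge2$ and take any partial thematic factorization of order $r$. By Lemma \ref{standard}(2), the elements of $\cM_G$ parallel to the first column of $V_0$ form a space of dimension $k_0$. Since $0<k_0<\nu$, the space $\cM_G$ contains two non-parallel functions. Theorem \ref{admissible} now gives a factorization \eqref{step} with $\ind T_u=1$ and $\Delta$ badly approximable of norm $1$.

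By Fact \ref{background}(2), $\Delta$ satisfies the hypotheses with $r-1$ in place of $r$. Substituting its inductively given factorization into \eqref{step}, we obtain a partial thematic factorization of $G$ whose first $r-1$ indices are $1$. The last index is a positive integer, and it equals $\nu-r+1$ by Fact \ref{background}(1).
\end{proof}

\begin{cor}
Every admissible very badly approximable matrix function $G$ has a monotone non-decreasing thematic factorization. In particular, this holds for very badly approximable functions with entries in $H^\infty+C$.
\end{cor}

\begin{proof}
If $G\ne0$, apply Theorem \ref{sequence}. By $r$ applications of Fact \ref{background}(2), the remaining block $\Psi$, if present, is very badly approximable, with $t_j(\Psi)=t_{j+r}(G)$ and $\|H_\Psi\|_{\rm e}\le\|H_G\|_{\rm e}$. So it is zero or admissible, and we repeat the argument with $\Psi$. For entries in $H^\infty+C$, the operator $H_G$ is compact, so $G$ is admissible.
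\end{proof}

Non-decreasing indices need not be unique, as observed in \cite[\S4]{AP} and \cite{Co}. Here is a small instance.

\begin{ex}\label{example}
The function $G=\bar z^2I_2$ has the obvious thematic factorization with indices $(2,2)$. The vector $f=(1,z)^t\in\cM_G$ has the property in Lemma \ref{key}, and it leads to
\[ V=\frac1{\sqrt2}\begin{pmatrix}1&-\bar z\\z&1\end{pmatrix},\qquad
W^t=\frac1{\sqrt2}\begin{pmatrix}z&1\\1&-\bar z\end{pmatrix},\qquad
WGV=\begin{pmatrix}\bar z&0\\0&-\bar z^3\end{pmatrix}. \]
This factorization has indices $(1,3)$.
\end{ex}

\begin{rmk}
Corollary 3.4 of \cite{Co} states Corollary \ref{indexk} with the single upper bound $k\le\ind T_{u_1}$. The bound $k\le\ind T_{u_0}$ cannot simply be dropped. The factorization with indices $(1,3)$ in Example \ref{example} satisfies the hypotheses of Theorem \ref{main}, but no factorization of that $G$ has first index $3$. Otherwise $\ker T_u$ would contain a non-zero $a$ with a double zero at the origin. Then $av\in\cM_G$ by Lemma \ref{standard}(2), whereas $\cM_G$ consists of polynomials of degree at most $1$.
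\end{rmk}

\end{document}
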